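\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOMs}{\mathscr{H}\!\!\mathscr{O}\!\!\mathscr{M}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\N}{\mathscr{N}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
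\renewcommand{\phi}{\varphi}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\red}{\mathrm{red}}

\title{Boundedness of Hom stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We prove that every algebraic stack of finite type with affine
 stabilizers carries a coherent sheaf which detects boundedness:
 a set of morphisms from a proper stack is bounded if and only if the
 pullbacks of this sheaf are. We deduce numerical criteria, and extend
 finiteness theorems of SGA~6 from Picard functors to Hom stacks.
 Applications to torsors and heights are given.
\end{abstract}

\section{Introduction}

Fix an affine noetherian scheme $S$ and algebraic stacks $\X$ and $\Y$
of finite type over $S$ with affine stabilizers, where $\X$ is proper
and flat. Morphisms from $\X$ to $\Y$ form the Hom stack
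$\H=\HOMs(\X,\Y)$ studied by Aoki \cite{Ao}. By the theorem of Hall and
Rydh \cite{HR} it is algebraic and locally of finite type. It is rarely
of finite type.

We call a subset $\Sigma\subset|\H|$ \emph{bounded} if it lies in an open
substack of finite type. Recall that a family of coherent sheaves on
geometric fibers of $\X$ is bounded if its members become, after field
extensions, fibers of one coherent sheaf on $\X_T$, with $T$ of finite
type over $S$. Our main result reduces the first notion to the second.

\begin{theorem}
 \label{thm:main}
 There is a coherent sheaf $\E$ on $\Y$, independent of $\X$, such that
 a subset $\Sigma\subset|\H|$ is bounded if and only if the sheaves
 $f^*\E$, $f\in\Sigma$, form a bounded family.
\end{theorem}

The stack $\Y$ need not be separated, tame, or a quotient stack, and its
diagonal need not be separated. For $\E$ one can take any sheaf which is
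\emph{polarizing} in the sense of \ref{ss:pol}. This condition is checked
stratum by stratum.

For projective sources we obtain numerical criteria. Write the Hilbert
polynomial of a sheaf $\F$ of pure dimension $d$ as
$\sum_{j=0}^d a_j(\F)\binom{m+d-j}{d-j}$, put $a_j=0$ for $j>d$, and let
$\mu_{\max}(\F)$ be the maximum of $a_1/a_0$ on nonzero subsheaves.

\begin{theorem}
 \label{thm:num}
 Let $\X=X$ be a flat closed subscheme of $\mathbb{P}^n_S$.
 \begin{enumerate}
  \item Suppose that no stabilizer of $\Y$ contains $\Gm$. There are
	finitely many closed substacks $\Y_j\subset\Y$, independent of $X$,
	such that the morphisms $f$ for which the subschemes $f^{-1}(\Y_j)$
	have prescribed Hilbert polynomials form a bounded set.
  \item Suppose that $\Y$ has affine diagonal and that the geometric fibers
	of $X$ are normal varieties. There is a coherent sheaf $\E$ on $\Y$,
	independent of $X$, such that for every $N$ the morphisms $f$ for
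	which $\R=(f^*\E)^{\vee\vee}$ satisfies
	\[
	 \mu_{\max}(\R)\le N,\qquad a_1(\R)\ge -N,\qquad a_2(\R)\ge -N
	\]
	form a bounded set.
 \end{enumerate}
\end{theorem}

We also obtain three relative finiteness theorems.

\begin{theorem}
 \label{thm:fin}
 The following morphisms are of finite type.
 \begin{enumerate}
  \item $\HOMs(\X,\Y)\to\HOMs(\X,\Z)$, where $\Y\to\Z$ is a morphism of
	stacks of finite type each of whose geometric fibers has no $\Gm$ in
	its stabilizers and maps to an affine space with discrete geometric
	fibers. This includes all quasi-finite morphisms and all morphisms
	with quasi-affine fibers.
  \item $\HOMs(\X,\Y)\to\HOMs(\X',\Y)$, where $\X'\to\X$ is any surjective
	morphism of stacks proper and flat over $S$.
  \item $\HOMs(X,\Y)\to\HOMs(D,\Y)$, where $\Y$ has affine diagonal, $X$ is
	projective and flat over $S$, all irreducible components of its fibers
	have dimension at least $3$, and $D$ is the zero scheme, flat over $S$,
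	of a section of an ample line bundle.
 \end{enumerate}
\end{theorem}

For projective schemes, Grothendieck \cite{Gr} constructs the Hom scheme
and bounds its parts at the same time, by the Hilbert polynomial of the
graph. The constructions of \cite{Ao} and \cite{HR} use Artin's criterion,
which is local and gives no bounds. Theorem \ref{thm:main} supplies this
second half of Grothendieck's theorem.

Several cases of boundedness were known. Olsson proved Theorem
\ref{thm:fin}(1) for the map to the coarse moduli space of a separated
Deligne--Mumford stack \cite{Ol} or of a tame stack
\cite[Appendix C]{AOV}. For $\Y=B\Gm$, statements (2) and (3) correspond
to theorems of Raynaud and Kleiman on Picard functors
\cite[XII 1.1, XIII 3.5, 3.8]{SGA6}; see Brochard \cite{Br} for Picard
functors of stacks. Maps from curves to quotients by reductive groups are
bounded under stability conditions in \cite{Sc} and \cite{CKM}.
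To\"en and Vaqui\'e \cite{TV} have a criterion in the spirit of Theorem
\ref{thm:main} for objects of a dg-category.

The arguments for morphisms rely on a coarse moduli space or on a global
quotient presentation. A general $\Y$ is only stratified by quotient
stacks, and the inverse images of the strata are not proper.

Our proof has three ingredients. The first is that the algebraicity of
Hom stacks makes boundedness an open condition when the \emph{source}
degenerates. Applied to deformations to the normal cone, this gives Theorem
\ref{thm:fin}(2) and allows us to alter the source freely. The second is
an induction on the dimension of the source, which reduces Theorem
\ref{thm:main} to sections of a birational morphism of stacks. The third
is Newton's method in the form of Tougeron and Elkik \cite{El}, which shows
that such a section is determined by a jet of bounded order.
We keep track of uniformity with ultraproducts, following van den Dries
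and Schmidt \cite{DS}.

In Section \ref{sec:app} we apply the theorems to torsors, to numerically
flat bundles on non-projective spaces, and to a Northcott property for
Artin stacks.

\subsection{Conventions and notations}

Algebraic stacks are those of \cite{SP}. They are always assumed to be
quasi-separated and to have affine stabilizers, so a proper stack has finite
diagonal. Stabilizers are taken at geometric points. Script letters denote
stacks, italic letters schemes, and calligraphic letters sheaves.

We use the following results.
\begin{description}
 \item[(HR)] \cite[1.2]{HR} Over any base, the Hom stack from a proper flat
 stack of finite presentation to a stack of finite presentation with affine
 stabilizers is algebraic, quasi-separated and locally of finite presentation.
 \item[(St)] \cite[3.5.9]{Kr}, \cite[2.6]{HR2} A noetherian stack with affine
 stabilizers has a finite stratification by reduced stacks $[Q/\GL_r]$ with
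 $Q$ quasi-affine.
 \item[(RG)] \cite[I 5.4.3]{RG} Let $\M$ be a coherent sheaf on a reduced
 noetherian stack, locally free of rank $r$ on a dense open substack. If the
 Fitting ideal $\Fitt_r\M$ is invertible, then $\M$ modulo torsion is locally
 free of rank $r$.
 \item[(La)] \cite[4.4]{La} On the geometric fibers of a projective morphism
 of noetherian schemes, the pure sheaves with fixed Hilbert polynomial and
 $\mu_{\max}$ bounded above form a bounded family. If the fibers are normal
 varieties, so do the reflexive sheaves with $a_0,a_1$ fixed, $a_2$ bounded
 below and $\mu_{\max}$ bounded above.
\end{description}

\section{Bounded sequences of morphisms}

In this section we express boundedness in terms of ultraproducts, and show
that it descends along surjections of the source.

\subsection{Definitions and statements}

Let $I$ be a set with an ultrafilter and let $K_i$, $i\in I$, be algebraically
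closed fields. For $J$ in the ultrafilter put $R_J=\prod_{i\in J}K_i$. The
ultraproduct $K=\varinjlim R_J$ is an algebraically closed field.

Any finite diagram $A$ of stacks of finite type and coherent sheaves over $K$
descends to a finitely presented diagram over some $R_J$ \cite[Appendix B]{Ry}.
So it has \emph{fibers} $A_i$ over $K_i$, well defined for almost all $i$.
By limit arguments and generic flatness, taking fibers commutes with fiber
products, kernels and cokernels, and preserves Hilbert polynomials.
Properties such as proper, flat, smooth, surjective or integral pass to
almost all fibers. By (St), so does the property of having affine
stabilizers. From now on we omit the words ``for almost all $i$''.

Let $\X$ be proper and $\Y$ of finite type over $K$. A \emph{sequence} $f$
from $\X$ to $\Y$ is a collection of arbitrary $K_i$-morphisms
$f_i:\X_i\to\Y_i$. It is \emph{bounded} if there is a $K$-morphism
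$\phi:\X\to\Y$ with $\phi_i\cong f_i$. Bounded sequences of coherent sheaves
are defined in the same way. Composition with a $K$-morphism, on either side,
preserves boundedness. If $f$ is bounded, so is $f^*\M=(f_i^*\M_i)$ for every
coherent sheaf $\M$ on $\Y$.

\begin{theorem}
 \label{thm:desc}
 Let $p:\X'\to\X$ be a surjective morphism of proper stacks over $K$ and
 $f$ a sequence from $\X$ to $\Y$. If $f\circ p$ is bounded, so is $f$.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}
 \label{lem:basic}
 $ $
 \begin{enumerate}
  \item If $\Z$ is of finite type over $K$, then $\Z(K)$ is equivalent to the
	ultraproduct of the groupoids $\Z_i(K_i)$.
  \item For $\phi,\psi:\X\to\Y$ with $\X$ proper, the set $\Isom(\phi,\psi)$ is
	the ultraproduct of the sets $\Isom(\phi_i,\psi_i)$.
  \item For coherent sheaves on a projective $K$-scheme, $\Hom(\F,\G)$ is the
	ultraproduct of the $\Hom(\F_i,\G_i)$. Kernels, images and cokernels of
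	arbitrary maps between bounded sequences are bounded. So are duals and
	direct summands of bounded sequences.
  \item Suppose that $\X$ and the $\X_i$ are obtained from one stack over an
	affine noetherian scheme $T_0$ by a morphism $\Spec R_J\to T_0$. A sequence
	of sheaves taken from a bounded family over $T_0$ is a bounded sequence.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) is clear for affine schemes. An affine presentation gives essential
 surjectivity in general. Applying this to the spaces $\Isom$ and to fibers of
 their diagonals, which are of finite type, gives full faithfulness.

 By (HR), the functor of isomorphisms between models of $\phi$ and $\psi$ is an
 algebraic space of finite presentation over $R_J$. So (2) follows from (1).

 For (3), present $\F$ by sums of line bundles and use generic base change for
 $H^0$. The same presentation exhibits $\F^\vee$ as a kernel, and a direct
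 summand is the image of an idempotent.

 In (4), let $T$ parameterize the family. By the Nullstellensatz the $i$-th sheaf
 is the fiber at a $K_i$-point of $T$. Apply (1) to $T_K$.
\end{proof}

Every projective $K$-scheme is defined over a finitely generated ring, so (4)
allows us to apply (La) to sequences.

\begin{lemma}
 \label{lem:seq}
 Let $\X$ and $\Y$ be over $S$ as in the introduction. A subset
 $\Sigma\subset|\H|$ is bounded if and only if, for every ultrafilter and all
 $f_i\in\H(K_i)$ representing points of $\Sigma$, the sequence $(f_i)$ from
 $\X_K$ to $\Y_K$ is bounded.
\end{lemma}

\begin{proof}
 Necessity follows from Lemma \ref{lem:basic}(1). Suppose that $\Sigma$ is not
 bounded. Take $I=\Sigma$, with an ultrafilter containing the complements of all
 bounded subsets, and let $f_i$ represent the point $i$. If $f_i\cong\phi_i$, a
 model of $\phi$ is a morphism $\Spec R_J\to\H$. Its image is quasi-compact and
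 contains almost all points of $\Sigma$, a contradiction.
\end{proof}

Thus Theorem \ref{thm:desc} implies Theorem \ref{thm:fin}(2).

\subsection{Degenerations of the source}

\begin{lemma}
 \label{lem:open}
 Let $B$ be a variety over $K$, let $\N\to B$ be proper and flat, and let $f$ be
 a sequence from $\N$ to $\Y$. Suppose that $f$ is bounded on the fiber over some
 $b\in B(K)$. Then there are dense open subsets $U_i\subset B_i$ such that $f$ is
 bounded on the fiber over every $u\in B(K)$ with $u_i\in U_i$.
\end{lemma}

\begin{proof}
 Choose models over $R_J$ and let $\H'$ be the Hom stack from $\N$ to $\Y\times B$
 over the model of $B$. The hypothesis gives a morphism $\Spec R_J\to\H'$ over $b$.
 By (HR) it factors through an open substack $\H''$ of finite presentation.
 Each $f_i$ defines a section $B_i\to\H'_i$. Let $U_i$ be the inverse image of
 $\H''_i$. It is open and contains $b_i$. If $u_i\in U_i$, the restrictions of the
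 $f_i$ to the fibers over $u_i$ are points of $\H''_i$. By Lemma
 \ref{lem:basic}(1) they come from a $K$-point of $\H''$ over $u$.
\end{proof}

Note that any choice of points $u_i\in U_i(K_i)$ defines such a point $u$.

\begin{lemma}
 \label{lem:cases}
 A sequence $f$ from $\X$ to $\Y$ is bounded in each of the following cases.
 \begin{enumerate}
  \item It is bounded on $\X_\red$.
  \item It is bounded on two closed substacks which cover $|\X|$.
  \item It is bounded on $\X'$, where $\X'\to\X$ is representable, proper, flat and
	surjective.
  \item It is bounded on a closed substack $\Z$ and on the blow-up $\ti\X$ of $\X$
	along $\Z$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Let $\I$ be the nilradical and let $\N$ be the relative spectrum of the algebra
 $O_\X[t,t^{-1}\I]\subset O_\X[t,t^{-1}]$. It is finite over $\X\times\Aff^1$,
 because $\I$ is nilpotent, and flat over $\Aff^1$. The projection $\N_u\to\X$ is an
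 isomorphism for $u\ne0$ and factors through $\X_\red$ for $u=0$. Apply Lemma
 \ref{lem:open}, with $b=0$, to the composition of $f$ with $\N\to\X$.

 (2) By (1) we may assume that $\X$ is the scheme-theoretic union of the substacks
 $\X'$ and $\X''$. It is then their pushout along $\X'\cap\X''$ among algebraic stacks
 \cite[1.8 and Section 4]{AHHR}, and the same holds on fibers. Let $\phi'$ and $\phi''$
 represent $f$ on $\X'$ and $\X''$. The $f_i$ provide isomorphisms
 $\phi'_i\cong\phi''_i$ on the intersection. By Lemma \ref{lem:basic}(2) these come
 from an isomorphism over $K$. Gluing gives $\phi$ with $\phi_i\cong f_i$.

 (3) Let $\phi'$ represent $f$ on $\X'$. The $f_i$ provide descent data on the
 $\phi'_i$. By Lemma \ref{lem:basic}(2), applied to the double and triple fiber
 products of $\X'$ over $\X$, these come from a descent datum on $\phi'$. Now use
 flat descent.

 (4) Let $\N$ be the blow-up of $\X\times\Aff^1$ along $\Z\times0$. It is proper and
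 flat over $\Aff^1$, and $\N_u=\X$ for $u\neq0$. The fiber $\N_0$ is covered by $\ti\X$
 and the exceptional divisor, and the latter maps to $\Z$. By (2), $f$ is bounded on
 $\N_0$. Apply Lemma \ref{lem:open}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:desc}}

Suppose first that $p$ is finite, or that it is a morphism of schemes. By noetherian
induction we may assume that $f$ is bounded on every closed substack other than $\X$.
By Lemma \ref{lem:cases}(1) and (2) we may assume that $\X$ is integral.

There is a blow-up $\ti\X\to\X$ with nowhere dense center such that the strict
transform of $\X'$ is flat over $\ti\X$. For schemes this is \cite[I 5.2.2]{RG}.
For $p$ finite of generic degree $r$, blow up $\Fitt_r(p_*O_{\X'})$ and use (RG).
The strict transform is proper and surjective over $\ti\X$, and $f$ is bounded on it.
So $f$ is bounded by Lemma \ref{lem:cases}(3) and (4).

In general, by \cite[2.7]{EHKV} there are finite surjections $X\to\X$ and
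$X'\to X\times_\X\X'$ from schemes. The sequence is bounded on $X'$, hence on $X$,
hence on $\X$. \qed

\section{Polarizing sheaves}

In this section we prove a relative form of Theorem \ref{thm:main}.

\subsection{Definitions and statements}
\label{ss:pol}

Let $\E$ be a coherent sheaf on a stack of finite type over an algebraically closed
field. It is locally free on the reduced locally closed substack where its fibers have
dimension $r$. Let $\Fr_r(\E)$ be the frame bundle of $\E$ over this substack. We call
$\E$ \emph{polarizing} if for every $r\ge0$:
\begin{itemize}
 \item[(P1)] no stabilizer of $\Fr_r(\E)$ contains $\Gm$;
 \item[(P2)] there is a morphism from $\Fr_r(\E)$ to an affine space whose geometric
 fibers have discrete underlying topological spaces.
\end{itemize}
Both conditions hold if $\Fr_r(\E)$ is a quasi-affine scheme. So an ample line bundle
is polarizing. Given a morphism $\Y\to\Z$, a sheaf on $\Y$ is \emph{polarizing over} $\Z$
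if it is polarizing on every geometric fiber.

\begin{theorem}
 \label{thm:rel}
 Let $\Y\to\Z$ be a morphism of stacks of finite type over $S$ and let $\E$ be a sheaf on
 $\Y$ which is polarizing over $\Z$. A subset $\Sigma\subset|\H|$ is bounded if and only
 if its image in $|\HOMs(\X,\Z)|$ is bounded and the sheaves $f^*\E$, $f\in\Sigma$, form
 a bounded family.
\end{theorem}

\begin{proposition}
 \label{prop:exist}
 Every $\Y$ of finite type over $S$ has a sheaf which is polarizing over $S$. If no
 stabilizer contains $\Gm$, there is one which is a direct sum of structure sheaves of
 closed substacks.
\end{proposition}

Theorem \ref{thm:main} follows by taking $\Z=S$. So does Theorem \ref{thm:num}(1), since
subschemes with a fixed Hilbert polynomial form a bounded family. Theorem
\ref{thm:fin}(1) is the case $\E=0$.

We deduce Theorem \ref{thm:rel} from a statement about sections.

\begin{proposition}
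 \label{prop:sec}
 Let $X$ be a proper scheme over $K$ and let $\W\to\W^\circ\to X$ be morphisms of finite
 type, the first one quasi-affine. Let $\E$ be a sheaf on $\W^\circ$, polarizing over $X$.
 If $s=(s_i)$ is a sequence of sections of $\W\to X$ and $s^*\E$ is bounded, then $s$ is
 bounded.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
 The conditions are clearly necessary. Conversely, take a sequence $f$ in $\Sigma$ as in
 Lemma \ref{lem:seq}. By Theorem \ref{thm:desc} we may replace $\X_K$ by a finite cover by
 a scheme $X$. The composition of $f$ with $\Y\to\Z$ is represented by a morphism
 $X\to\Z_K$. So the $f_i$ lift to sections of $\W=\W^\circ=X\times_\Z\Y$, and Proposition
 \ref{prop:sec} applies.
\end{proof}

The proof of Proposition \ref{prop:sec} simplifies the generic fiber of $\W\to X$ until
it is a point.
\begin{description}
 \item[Step 1:] Describe the permitted modifications of $X$ and $\W$.
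 \item[Step 2:] Make the generic fiber quasi-affine over $BG$, where $G$ contains no $\Gm$.
 \item[Step 3:] Bound the vector bundles attached to a representation of $G$.
 \item[Step 4:] Make $\W\to X$ birational and apply Theorem \ref{thm:app}.
\end{description}

\subsection{Proof of Proposition \ref{prop:exist}}

\begin{lemma}
 \label{lem:sum}
 Let $\V$ and $\V'$ be vector bundles of ranks $r$ and $r'$ on a stack. If the frame bundle
 of $\V$ is quasi-affine, so is that of $\V\oplus\V'$.
\end{lemma}

\begin{proof}
 The morphism to $B\GL_r\times B\GL_{r'}$ is quasi-affine, because its first component is
 and $B\GL_{r'}$ has affine diagonal. The morphism $B\GL_r\times B\GL_{r'}\to B\GL_{r+r'}$
 is affine, since its fiber is the scheme of idempotent matrices of rank $r$.
\end{proof}

By (St) there are reduced closed substacks
$\Y_\red=\Y_0\supset\dots\supset\Y_m=\emptyset$ and vector bundles on the strata
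$\Y_j\setminus\Y_{j+1}$ with quasi-affine frame bundles. Extend them to coherent sheaves
$\E_j$ on $\Y_j$ and put $\E=\bigoplus_j(\E_j\oplus O_{\Y_j})$.

The fiber dimension of each summand is upper semicontinuous. Hence it is locally constant
wherever that of $\E$ is constant. So each connected component of the locus where $\E$ has
rank $r$ lies in a single stratum, and all summands are locally free on it. By Lemma
\ref{lem:sum}, $\Fr_r(\E)$ is quasi-affine on every geometric fiber.

Now suppose that no stabilizer contains $\Gm$. By \cite[Tag 06RC]{SP} we can choose the
$\Y_j$ so that each stratum is a gerbe over an affine scheme $T_j$ of finite type. The sheaf
$\bigoplus_jO_{\Y_j}$ has rank $j+1$ exactly on the $j$-th stratum and is free there. Its
frame bundle maps to $T_j\times\GL_{j+1}$ with at most one point in each geometric fiber.
So (P1) and (P2) hold. \qed

\subsection{Proof of Proposition \ref{prop:sec}: Step 1}

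We use induction on $d=\dim X$. By Theorem \ref{thm:desc} and Chow's lemma we may assume
that $X$ is integral and projective. The case $d=0$ is Lemma \ref{lem:basic}(1), so let
$d>0$. Let $\eta$ be the generic point of $X$ and $\Omega$ an algebraic closure of $K(X)$.

A \emph{modification} is a finite succession of the following operations.
\begin{itemize}
 \item[(a)] Base change along a surjection $X'\to X$ from an integral projective scheme of
 dimension $d$. We embed $K(X')$ in $\Omega$.
 \item[(b)] Replacement of $\W$ by a stack $\W'$, quasi-affine and of finite type over $\W$,
 to which the $s_i$ lift, and of the $s_i$ by their lifts.
\end{itemize}
Objects on $\W$ are pulled back without change of notation. A modification preserves the
hypotheses of the proposition, and by Theorem \ref{thm:desc} it is enough to prove the
conclusion after a modification. At every stage the induction hypothesis gives:
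\begin{equation}
 \label{eq:ind}
 s|_B \text{ is bounded for every closed subscheme } B\ne X.
\end{equation}

\begin{lemma}
 \label{lem:mod}
 Each of the following can be achieved by a modification.
 \begin{enumerate}
  \item The field $K(X)$ contains a given finite extension, and $\W$ is the reduced closure
	of $\W_\eta$.
  \item A given function $x\in\Gamma(\W_\eta,O)$ comes from $K(X)$. Here it suffices to pass
	to a closed substack of $\W$.
  \item A given coherent sheaf $\M$ on $\W$, with $s^*\M$ bounded, is free on $\W_\eta$.
  \item A given coherent sheaf $\M$ on $\W$, locally free of rank $r$ on $\W_\eta$, has a
	quotient which is locally free of rank $r$ on $\W$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Normalize $X$ in the extension. A power of the ideal of the reduced closure of
 $\W_\eta$ is killed by a nonzero ideal of $O_X$. As $X_i$ is integral, $s_i$ factors through
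 this closure.

 (2) For some $a$ and some nonzero $h\in H^0(X,O(a))$, the product $hx$ extends to a section
 $y$ of $O(a)$ on $\W$. By Lemma \ref{lem:basic}(3) there is $u\in H^0(X,O(a))$ with
 $s_i^*y=u_i$. Pass to the closed substack where $y=u$.

 For (3) and (4) we first make an observation. Suppose that there is a nonzero ideal
 $\J\subset O_X$ with $\Fitt_r(s_i^*\M)=\J_i$. Blow up $\J$, so that it becomes invertible.
 Then replace $\W$ by the stack of surjections from $\Fitt_r\M$ onto the pullback of the line
 bundle $\J$ which commute with the maps to $O$. This stack is quasi-affine over $\W$, and the
 $s_i$ lift to it. Fitting ideals commute with base change, so we now have
 \begin{equation}
  \label{eq:fitt}
  \Fitt_r\M=\J\cdot O_\W,\qquad \J\text{ invertible}.
 \end{equation}

 (3) Let $s_i^*\M\cong\F_i$ with $\F$ coherent on $X$ of generic rank $r$. Apply the
 observation to $\J=\Fitt_r\F$. By (RG), $\F$ then has a locally free quotient $\G$ of rank $r$.
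 Replace $\W$ by the stack of surjections from $\M$ onto the pullback of $\G$. This is again an
 operation of type (b). By \eqref{eq:fitt}, $\M$ is locally generated by $r$ elements on
 $\W_\eta$. Hence the universal surjection is an isomorphism there.

 (4) The closed substack defined by $\Fitt_r\M$ misses $\W_\eta$, so it is contained in $\W_B$
 for a closed subscheme $B\ne X$. Its inverse image under $s_i$ depends only on $s_i|_{B_i}$.
 By \eqref{eq:ind}, the observation applies. After also applying (1), the ideal
 \eqref{eq:fitt} is invertible on $\W$, and we conclude by (RG).
\end{proof}

The conclusions of (2), (3) and (4) persist under further modifications.

\subsection{Proof of Proposition \ref{prop:sec}: Step 2}

By Lemma \ref{lem:mod}(3) we may assume that $\E$ is free on $\W_\eta$, say of rank $r$. A basis
defines a morphism
\[
 (\W_\Omega)_\red\to\Fr_r(\E_\Omega)
\]
over $\W^\circ_\Omega$. It is quasi-affine, because both sides are quasi-affine over
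$\W^\circ_\Omega$.

Pull back the coordinate functions of the morphism in (P2). By Lemma \ref{lem:mod}(1) and (2) we
may assume that they are defined on $\W_\eta$, and then that they are constant. Now
$(\W_\Omega)_\red$ is quasi-affine over one reduced fiber of that morphism. This fiber is
discrete, so it is a finite disjoint union of classifying stacks $BG_j$. It is affine over $BG$,
where $G=\prod G_j$. Thus we have a quasi-affine morphism
\begin{equation}
 \label{eq:BG}
 (\W_\Omega)_\red\to BG.
\end{equation}
Here $G$ is an affine group scheme of finite type over $\Omega$. By (P1) it contains no $\Gm$.

\subsection{Proof of Proposition \ref{prop:sec}: Step 3}

\begin{lemma}
 \label{lem:rep}
 The group $G$ has a representation $V$, of dimension $n>0$, such that:
 \begin{enumerate}
  \item the morphism $BG\to B\GL_n$ is quasi-affine;
  \item every irreducible representation is a quotient of $V$;
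  \item $P([V])=0$ in the Grothendieck ring of representations, for some $P\in\mathbb{Z}[z]$
	having $n$ as a simple root.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The smooth connected group $G^0_\red$ contains no nontrivial torus, so it is unipotent. It
 therefore fixes a nonzero linear form on each irreducible representation of $G$. Hence each of
 these embeds in the finite-dimensional space of functions on $G/G^0_\red$, and there are only
 finitely many. By (St) for $BG$, some representation satisfies (1). Add all irreducible
 representations to it. By Lemma \ref{lem:sum} the sum $V$ satisfies (1) and (2).

 Let $M$ be the matrix of multiplication by $[V]$ in the basis of irreducible representations, and
 let $P$ be its minimal polynomial. Then $P([V])=0$, and taking dimensions gives $P(n)=0$. Counting
 dimensions also shows that the entries of $M^k/n^k$ are bounded independently of $k$. So $M$ has
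 no nontrivial Jordan block with eigenvalue $n$.
\end{proof}

Write $P=P_+-P_-$, where $P_\pm$ have nonnegative coefficients. The representations $P_+(V)$ and
$P_-(V)$ have the same composition factors. Choose composition series of $P_+(V)$, $P_-(V)$ and
$V\otimes V$. Choose isomorphisms matching the factors of the first two, and surjections from $V$
onto the factors of the third.

By Lemma \ref{lem:mod}(1) we may assume that $G$ and all these data are defined over $K(X)$, and
that \eqref{eq:BG} comes from a quasi-affine morphism $\W_\eta\to BG$. By Lemma \ref{lem:mod}(4),
applied to a coherent extension, we may assume that the bundle on $\W_\eta$ given by $V$ extends to
a vector bundle $\V$ on $\W$. Applying it again to successive quotients, we extend the three
composition series to filtrations of $P_+(\V)$, $P_-(\V)$ and $\V\otimes\V$ by subbundles. Finally,
by \cite[4.1]{dJ} we may assume that $X$ is smooth. Fix a very ample sheaf $O(1)$ on $X$.

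\begin{lemma}
 \label{lem:V}
 The sequence $s^*\V$ is bounded.
\end{lemma}

\begin{proof}
 Put $\F_i=s_i^*\V$. By (La) it is enough to fix the Hilbert polynomial of $\F_i$ and to bound the
 slopes of its quotients from below. We use the following fact. If $\A$ and $\B$ are vector bundles
 on $\W$, any map $\A_\eta\to\B_\eta$ extends to a map $\A\to\B(a)$ after multiplication by a
 suitable nonzero $h\in H^0(X,O(a))$.

 \emph{The Hilbert polynomial.} Let $\A$ and $\B$ be matching graded pieces of $P_+(\V)$ and
 $P_-(\V)$. We get maps $\A\to\B(a)$ and $h:\B\to\B(a)$ which are isomorphisms over $\eta$. Their
 cokernels $\M$ and $\M'$ are sheaves on $\W_B$ for some $B\ne X$. So $s^*\M$ and $s^*\M'$ are
 bounded by \eqref{eq:ind}. Both maps are injective after pullback to the integral scheme $X_i$.
 Hence
 \[
  [s_i^*\A]-[s_i^*\B]=[s_i^*\M']-[s_i^*\M]\quad\text{in }K_0(X_i).
 \]
 Summing over the graded pieces, we find a class $\beta\in K_0(X)$ with $P([\F_i])=\beta_i$.

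 Since $n$ is a simple root of $P$, there is $\Theta\in\mathbb{Q}[z]$ with
 $\Theta(P(z))\equiv z$ modulo $(z-n)^{d+1}$. We have $([\F_i]-n)^{d+1}=0$. Therefore $[\F_i]$ is the
 fiber of $\Theta(\beta)\in K_0(X)\otimes\mathbb{Q}$, and its Hilbert polynomial does not depend on $i$.

 \emph{The slopes.} This part is a variant of Nori's proof that finite bundles are semistable
 \cite{No}. There are an integer $a$ and a dense open $U\subset X$ such that each graded piece of
 $\V\otimes\V$ receives a map from $\V(-a)$ which is surjective over $U$. Put
 \[
  \nu_i=\inf\frac{\deg\mathcal{L}}{\deg\gamma^*O(1)}.
 \]
 Here $\gamma:C\to X_i$ runs over nonconstant morphisms from smooth projective connected curves whose
 image meets $U_i$, and $\mathcal{L}$ runs over quotient line bundles of $\gamma^*\F_i$. The number
 $\nu_i$ is finite, because some twist of $\F_i$ is globally generated.

 For such a pair, $\mathcal{L}^{\otimes2}$ is a quotient of $\gamma^*(\F_i\otimes\F_i)$. So it receives
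 a nonzero map from one of the graded pieces, and hence from $\gamma^*\F_i(-a)$. Thus $\gamma^*\F_i$ has
 a quotient line bundle of degree at most $2\deg\mathcal{L}+a\deg\gamma^*O(1)$. It follows that
 $\nu_i\le2\nu_i+a$, that is, $\nu_i\ge-a$.

 So $\F_i(a)$ is nef on every curve which meets $U_i$. Restricting to a general complete intersection
 curve, we see that every torsion-free quotient of $\F_i(a)$ has nonnegative degree.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sec}: Step 4}

By Lemmas \ref{lem:V} and \ref{lem:mod}(3) we may assume that $\V$ is free on $\W_\eta$. Its frame
bundle over $\W_\eta$ is quasi-affine by Lemma \ref{lem:rep}(1). Therefore $\W_\eta$ is a quasi-affine
scheme.

Choose an immersion of $\W_\eta$ into an affine space over $K(X)$. By Lemma \ref{lem:mod}(2), after
passing to a closed substack we may assume that all coordinates are constant. Then $\W_\eta\to\eta$ is an
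immersion. The scheme $\W_\eta$ is not empty, since otherwise $\W$ would be empty over a dense open subset
of $X$ and the $s_i$ could not exist. So $\W_\eta=\eta$.

Hence $\W\to X$ is an isomorphism outside an effective Cartier divisor $D$. By \eqref{eq:ind}, $s$ is
bounded on every multiple of $D$. By Theorem \ref{thm:app}, $s$ is bounded. \qed

\section{Stacks with affine diagonal}

In this section $\Y$ has affine diagonal. We show that the torsion of the sheaves $f^*\E$ can be
recovered from reflexive sheaves, and then prove Theorems \ref{thm:num}(2) and \ref{thm:fin}(3).

\subsection{Reflexive hulls}

\begin{lemma}
 \label{lem:cover}
 For every coherent sheaf $\M$ on $\Y$ there is a surjection $\M'\to\M$ from a coherent sheaf which,
 locally in the smooth topology, factors through a free module of finite rank.
\end{lemma}

\begin{proof}
 Let $\pi:Y\to\Y$ be a presentation with $Y$ affine. Then $\pi$ is affine and flat. A surjection
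 $O_Y^b\to\pi^*\M$ gives a surjection from the flat sheaf $\mathcal{P}=\pi_*O_Y^b$ onto $\pi_*\pi^*\M$.
 The inclusion $\M\subset\pi_*\pi^*\M$ has a retraction after pullback by $\pi$. Choose a coherent
 subsheaf $\M'$ of the inverse image of $\M$ in $\mathcal{P}$ which maps onto $\M$. Then
 $\pi^*\M'\to\pi^*\M$ factors through the flat module $\pi^*\mathcal{P}$. By Lazard's theorem it factors
 through a free module of finite rank.
\end{proof}

\begin{proposition}
 \label{prop:refl}
 There is a coherent sheaf $\E$ on $\Y$ such that a sequence $f$ from an integral projective scheme $X$
 to $\Y_K$ is bounded whenever the sequence $(f^*\E)^{\vee\vee}$ is bounded.
\end{proposition}

\begin{proof}
 For a coherent sheaf $\M$ write $\M^f=(f^*\M)^{\vee\vee}$, and let $\M_f$ be the image of $f^*\M$ in
 $\M^f$. Let $\M'\to\M$ be as in Lemma \ref{lem:cover}. Locally, $f^*\M'\to f^*\M$ factors through a free
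 module, hence through $(\M')^f$. This has two consequences:
 \begin{itemize}
  \item $\M_f$ is the image of $(\M')^f\to\M^f$;
  \item $f^*\M'\to f^*\M$ factors through $(\M')_f$.
 \end{itemize}
 Take $\M$ polarizing over $S$ and let $\G$ be the kernel of $\M'\to\M$. Apply Lemma \ref{lem:cover}
 twice more to get $\M''\to\M'$ and $\G'\to\G$. Put
 \[
  \E=\M'\oplus\M''\oplus\G\oplus\G'.
 \]
 Suppose that $\E^f$ is bounded. By the first consequence and Lemma \ref{lem:basic}(3), $(\M')_f$ and
 $\G_f$ are bounded. By the second, $f^*\M$ is the cokernel of $\G_f\to(\M')_f$, so it is bounded. Now
 apply Proposition \ref{prop:sec} to $\W=\W^\circ=X\times_S\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:num}(2)]
 Take $\E$ as in Proposition \ref{prop:refl}. The rank of $\R$ is at most the largest fiber dimension of
 $\E$, and $-N\le a_1(\R)\le Na_0(\R)$. So $(a_0,a_1)$ takes finitely many values. The sheaves $\R$ are
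 bounded by (La), and we conclude by Lemma \ref{lem:seq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}(3)}

By Lemma \ref{lem:seq} we work over $K$, with a sequence $f$ which is bounded on $D$. By Theorem
\ref{thm:desc} we may replace $X$ by the normalization of an irreducible component, and $D$ by its inverse
image. If $D=X$ there is nothing to prove. Otherwise $D$ is an ample Cartier divisor. By Lemma
\ref{lem:cases}(1) we may replace it by a multiple, so that $O(1)=O(D)$ is very ample.

Let $\E$ be as in Proposition \ref{prop:refl} and put $\R_i=(f_i^*\E)^{\vee\vee}$. Apply Lemma
\ref{lem:open} to the universal divisor over the linear system $|D|$, at the point $D$. We get dense open
subsets $U_i\subset|D_i|$. Choose a general member $H_i\in U_i$. Then $H_i$ is a normal variety and
$\R_i|_{H_i}$ is reflexive \cite[1.1.14]{HL}. Moreover $f_i^*\E|_{H_i}\to\R_i|_{H_i}$ is generically
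bijective, and surjective outside codimension two. Hence
\[
 \R_i|_{H_i}\cong(f_i^*\E|_{H_i})^{\vee\vee}.
\]

The $H_i$ are the fibers of a divisor $H\subset X$ on which $f$ is bounded. So the $\R_i|_{H_i}$ are the
fibers of the double dual of a coherent sheaf on $H$. In particular they have a fixed Hilbert polynomial.
They also embed in $O_{H_i}(a)^b$ for fixed $a$ and $b$, so their $\mu_{\max}$ is bounded above.

Since $\dim H\ge2$, the numbers $a_0,a_1,a_2$ are the same for $\R_i$ and $\R_i|_{H_i}$. A saturated
subsheaf of $\R_i$ restricts to a subsheaf of $\R_i|_{H_i}$ with the same $a_0$ and $a_1$. Hence
$\mu_{\max}(\R_i)\le\mu_{\max}(\R_i|_{H_i})$. By (La) the sequence $(\R_i)$ is bounded, and by Proposition
\ref{prop:refl} so is $f$. \qed

\section{A remark on the hypotheses}

Without affine stabilizers the Hom stack need not be algebraic \cite{HR}. Also, coherent sheaves on the
classifying stack of an abelian variety are all trivial, so they detect nothing.

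The condition on $\Gm$ in Theorem \ref{thm:fin}(1) is necessary. A subgroup $\Gm$ in a stabilizer of a fiber
gives morphisms $\mathbb{P}^1\to B\Gm\to\Y$, defined by the line bundles $O(m)$. They all have the same image
in $\HOMs(\mathbb{P}^1,\Z)$. They are not bounded, because by (P1) the subgroup acts nontrivially on a sheaf
polarizing over $S$.

In Theorem \ref{thm:num}, Hilbert polynomials alone do not suffice for $B\mathrm{SL}_2$. Indeed all vector
bundles associated with $O(m)\oplus O(-m)$ on $\mathbb{P}^1$ have degree zero. Theorem \ref{thm:fin}(3) fails
for surfaces, since rank two bundles on $\mathbb{P}^2$ which are trivial on a line have unbounded $c_2$.

We do not know whether affine diagonal is necessary in Theorems \ref{thm:num}(2) and \ref{thm:fin}(3).

\section{Application: torsors and heights}
\label{sec:app}

A stack of finite type over a finite field has finitely many isomorphism classes of rational points. This
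follows from (St) and Hilbert's Theorem 90. So each boundedness result gives a finiteness result.

\begin{theorem}
 Let $X$ be a proper flat scheme over $S$ and $G$ a flat group scheme of finite type over $X$ whose geometric
 fibers are affine and contain no $\Gm$. Then the stack of $G$-torsors on $X$ is of finite type over $S$. If
 $S=\Spec\mathbb{F}_q$, the set $H^1_{\mathrm{fppf}}(X,G)$ is finite.
\end{theorem}

\begin{proof}
 This stack is the fiber of $\HOMs(X,B_XG)\to\HOMs(X,X)$ over the identity. Apply Theorem \ref{thm:fin}(1).
\end{proof}

A vector bundle is \emph{numerically flat} if its pullback to every smooth projective curve is semistable of
degree zero. The next result is the analogue, in any rank, of the fact that $\mathrm{Pic}^\tau$ is of finite
type. For projective schemes see \cite{DW}. The lack of such a bound on non-projective schemes is pointed out in
\cite[4.1]{Wu}.

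\begin{theorem}
 On a proper stack over a perfect field, the numerically flat vector bundles of rank $r$ are bounded. Over a
 finite field they fall into finitely many isomorphism classes.
\end{theorem}

\begin{proof}
 By \cite[2.7]{EHKV} and \cite[4.1]{dJ} the stack is the image of a smooth projective scheme. On each component of
 that scheme, numerically flat bundles are semistable with numerically trivial Chern classes \cite{La2}. So they are
 bounded by (La). Apply Theorem \ref{thm:fin}(2) with $\Y=B\GL_r$.
\end{proof}

\begin{theorem}
 Let $\Y$ be of finite type over $\mathbb{F}_q$ with a polarizing sheaf $\E$, and let $C$ be a smooth projective curve
 over $\mathbb{F}_q$. For $f:C\to\Y$ define the height
 \[
  h(f)=\dim H^0(C,f^*\E)+\dim H^1(C,f^*\E).
 \]
 For every $N$ there are only finitely many isomorphism classes of morphisms with $h(f)\le N$.
\end{theorem}

\begin{proof}
 The torsion of $f^*\E$ has length at most $N$. Its locally free part has bounded rank, and by Riemann--Roch it has
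 bounded degree and bounded $\mu_{\max}$. So the sheaves $f^*\E$ are bounded, and Theorem \ref{thm:rel} applies.
\end{proof}

\appendix

\section{Sections of birational morphisms of stacks}

Let $X$ be a proper scheme over $K$ and $D\subset X$ an effective Cartier divisor. Let $\W\to X$ be a morphism of
finite type which is an isomorphism over $X\setminus D$.

\begin{theorem}
 \label{thm:app}
 A sequence $s$ of sections of $\W\to X$ which is bounded on $nD$ for every $n$ is bounded.
\end{theorem}

The proof rests on the following form of the lemma of Tougeron and Elkik \cite{El}. We include the argument to show
what the constant depends on.

\begin{lemma}
 \label{lem:newton}
 Let $B$ be a noetherian ring, $t\in B$, and $B'=B[x_1,\dots,x_m]/\mathfrak{a}$. Suppose that a $B'$-linear map
 $\sigma:\bigoplus B'dx_j\to\mathfrak{a}/\mathfrak{a}^2$ satisfies $\sigma\circ d=t^c$. Let $R$ be the henselization of
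 a scheme of finite type over a field at a closed point. Suppose that $R$ is a $B$-algebra in which $t$ is a
 nonzerodivisor and not a unit. If $n>2c$, every $B$-homomorphism $B'\to R/t^n$ agrees modulo $t^{n-c}$ with a
 $B$-homomorphism $B'\to R$.
\end{lemma}

Such $\sigma$ and $c$ exist if $B'[1/t]$ is smooth over $B$, because $d$ is then split injective after inverting $t$.

\begin{proof}
 Lift the given map to $\alpha:B[x]\to R$. Then $t^{-n}\alpha$ induces a $B'$-linear map
 $\lambda:\mathfrak{a}/\mathfrak{a}^2\to R/t^n$. Choose $y_j\in R$ lifting $\lambda(\sigma(dx_j))$ and put
 $\alpha'(x_j)=\alpha(x_j)-t^{n-c}y_j$. For $g\in\mathfrak{a}$, Taylor's formula gives
 \[
  \alpha'(g)\equiv\alpha(g)-t^{n-c}\lambda(\sigma(dg))\equiv0\pmod{t^{2n-2c}}.
 \]
 Since $2n-2c>n$, we can iterate. The limit is a solution of the equations $g(\alpha(x)+t^{n-c}z)=0$,
 $g\in\mathfrak{a}$, with $z$ in the completion of $R$. By Artin approximation \cite[1.10]{Ar} there is a solution in $R$.
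\end{proof}

\begin{lemma}
 \label{lem:jets}
 There is an integer $c$ such that the following hold for $\W\to X$ and for almost all $\W_i\to X_i$. Here $\rho$ and
 $\tau$ are sections over a scheme \'etale over the base.
 \begin{enumerate}
  \item Two isomorphisms $\rho\to\tau$ which agree on $(c+1)D$ are equal.
  \item If $n>2c$, every isomorphism $\rho|_{nD}\to\tau|_{nD}$ agrees on $(n-c)D$ with a unique isomorphism $\rho\to\tau$.
  \item If $n>3c$, every section over $nD$ is isomorphic on $(n-2c)D$ to a global section.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Both $\W\to X$ and the diagonal $\W\to\W\times_X\W$ are of finite type and are isomorphisms outside $D$. For each of them
 choose an affine presentation $\Spec B$ of the target on which $D$ has an equation $t$, and an affine presentation
 $\Spec B'$ of its inverse image. For the diagonal, which is representable, take the latter presentation \'etale. Choose $c$
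 so that Lemma \ref{lem:newton} applies in both cases, and so that $t^c\Omega_{B'/B}=0$ in the second. These identities pass
 to almost all fibers. We use nothing else about $c$.

 Outside $D$, sections and isomorphisms exist and are unique. Let $R$ be the henselization at a closed point of $D$. Its
 residue field is algebraically closed, so points with values in $R$ or $R/t^n$ lift to the presentations.

 (1) Over $R$ the two isomorphisms lift to $B$-homomorphisms $\alpha,\alpha':B'\to R$ which agree modulo $t^{c+1}$. Let
 $\mathfrak{b}\subset(t^{c+1})$ be the ideal generated by the values of $\alpha-\alpha'$. Modulo $\mathfrak{b}^2$ this
 difference is a derivation, so $t^c\mathfrak{b}\subset\mathfrak{b}^2\subset t^{c+1}\mathfrak{b}$. By Nakayama's lemma
 $t^c\mathfrak{b}=0$, and so $\mathfrak{b}=0$.

 (2) By Lemma \ref{lem:newton} for the diagonal, such isomorphisms exist \'etale locally. By (1) they are unique, so they glue.

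 (3) By Lemma \ref{lem:newton} for $\W\to X$, there are sections $\tau_k$ on the members of an \'etale covering, with
 isomorphisms $\theta_k$ to the given section on $(n-c)D$. By (2), $\theta_l^{-1}\theta_k$ agrees on $(n-2c)D$ with a unique
 isomorphism $\tau_k\to\tau_l$ over the overlap. By (1) these satisfy the cocycle condition. So the $\tau_k$ glue, and the
 $\theta_k$ glue on $(n-2c)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
 Put $n=4c+1$ and let $\rho:nD\to\W$ represent $s|_{nD}$. It is a section over $nD$, because its fibers are. By Lemma
 \ref{lem:jets}(3) there is a section $\tau:X\to\W$ isomorphic to $\rho$ on $(2c+1)D$. Then $\tau_i$ and $s_i$ are isomorphic on
 $(2c+1)D_i$. By Lemma \ref{lem:jets}(2) they are isomorphic.
\end{proof}

\begin{thebibliography}{AHHR}

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson, A. Vistoli,
Twisted stable maps to tame Artin stacks, J. Algebraic Geom. 20 (2011).

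\bibitem[AHHR]{AHHR} J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh,
Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts,
arXiv:2205.08623.

\bibitem[Ao]{Ao} M. Aoki, Hom stacks, Manuscripta Math. 119 (2006); erratum, ibid. 121 (2006).

\bibitem[Ar]{Ar} M. Artin, Algebraic approximation of structures over complete local rings,
Publ. Math. IH\'ES 36 (1969).

\bibitem[Br]{Br} S. Brochard, Finiteness theorems for the Picard objects of an algebraic stack,
Adv. Math. 229 (2012).

\bibitem[CKM]{CKM} I. Ciocan-Fontanine, B. Kim, D. Maulik, Stable quasimaps to GIT quotients,
J. Geom. Phys. 75 (2014).

\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996).

\bibitem[DW]{DW} C. Deninger, A. Werner, Parallel transport for vector bundles on $p$-adic varieties,
arXiv:1707.05121.

\bibitem[DS]{DS} L. van den Dries, K. Schmidt, Bounds in the theory of polynomial rings over fields.
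A nonstandard approach, Invent. Math. 76 (1984).

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, Brauer groups and quotient stacks,
Amer. J. Math. 123 (2001).

\bibitem[El]{El} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien,
Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem[Gr]{Gr} A. Grothendieck, Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie
alg\'ebrique IV: les sch\'emas de Hilbert, S\'eminaire Bourbaki 221 (1961).

\bibitem[HR1]{HR} J. Hall, D. Rydh, Coherent Tannaka duality and algebraicity of Hom-stacks,
Algebra Number Theory 13 (2019).

\bibitem[HR2]{HR2} J. Hall, D. Rydh, Algebraic groups and compact generation of their derived categories of
representations, Indiana Univ. Math. J. 64 (2015).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge University Press, 2010.

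\bibitem[Kr]{Kr} A. Kresch, Cycle groups for Artin stacks, Invent. Math. 138 (1999).

\bibitem[La1]{La} A. Langer, Semistable sheaves in positive characteristic, Ann. of Math. 159 (2004).

\bibitem[La2]{La2} A. Langer, On the S-fundamental group scheme, Ann. Inst. Fourier 61 (2011).

\bibitem[No]{No} M. V. Nori, On the representations of the fundamental group, Compositio Math. 33 (1976).

\bibitem[Ol]{Ol} M. Olsson, A boundedness theorem for Hom-stacks, Math. Res. Lett. 14 (2007).

\bibitem[RG]{RG} M. Raynaud, L. Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. 13 (1971).

\bibitem[Ry]{Ry} D. Rydh, Noetherian approximation of algebraic spaces and stacks, J. Algebra 422 (2015).

\bibitem[Sc]{Sc} A. Schmitt, \emph{Geometric invariant theory and decorated principal bundles},
European Mathematical Society, 2008.

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck, L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme
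de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TV]{TV} B. To\"en, M. Vaqui\'e, Moduli of objects in dg-categories,
Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[Wu]{Wu} M. W\"urthen, Vector bundles with numerically flat reduction on rigid analytic varieties and
$p$-adic local systems, arXiv:1910.03727.

\end{thebibliography}

\end{document}
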